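\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bis}{\operatorname{Bis}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\widehat G}
\newcommand{\WMD}{\textsc{Weighted Metric Dimension}}

\title{Subdivided Ladders are the Only Source of Hardness for\\
Weighted Metric Dimension on Graphs of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\WMD{} asks for a cheapest set of vertices whose distance vectors tell all
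vertices of a graph apart. It is NP-complete on graphs of treewidth two, even
with unit costs. We determine its complexity on every minor-closed class of
graphs of treewidth at most two. The problem is NP-complete if the class
contains all subdivided ladders, and polynomial otherwise. The same dichotomy
holds for the graphs of maximum degree at most $\Delta$ in an arbitrary
minor-closed class, for every fixed $\Delta\ge3$. In particular the problem is
polynomial on outerplanar graphs, which answers a question of D\'iaz, Pottonen,
Serna and van Leeuwen. It is also polynomial on graphs of pathwidth two and on
series--parallel graphs of bounded feedback vertex set number.
\end{abstract}

\section{Introduction}

\subsection{The problem and the known results}

A set $W$ of vertices of a connected graph is \emph{resolving} if no two
vertices have the same distances to all vertices of $W$ \cite{Slater,HM}. Its
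elements are \emph{landmarks}. In \WMD{} the vertices have nonnegative integer
costs, and one asks for a resolving set within a given budget.
\textsc{Metric Dimension} is the case of unit costs.

Polynomial algorithms have been found class by class. Epstein, Levin and
Woeginger \cite{ELW} solve the weighted problem on trees, wheels, cographs and
trees with a fixed number of extra edges. D\'iaz et al.\ \cite{DPSL} solve the
unweighted problem on outerplanar graphs, and ask for the weighted case. The
unweighted problem is also polynomial for bounded tree-length and degree
\cite{BFGR}, and on chordal graphs of bounded treewidth \cite{BDP}.

Bounded treewidth alone does not suffice. Bonnet and Purohit \cite{BP} proved
W[1]-hardness for this parameter, and Li and Pilipczuk \cite{LP} proved
NP-hardness at pathwidth $24$. Benoit \cite{Benoit} recently proved NP-hardness
at treewidth two and pathwidth five. Chakraborty, Ordyniak and Siebertz
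\cite{COS} then reached pathwidth four, with treewidth three.

Within treewidth two, therefore, the problem becomes hard somewhere between the
outerplanar graphs and the whole class. Benoit's open questions on pathwidth,
on costs and on $k$-outerplanar graphs ask about particular points of this
boundary. For the weighted problem we find the whole boundary.

\subsection{The main theorem}

The \emph{subdivided ladder} $L_t$ consists of two disjoint paths on $t$
vertices, the \emph{rails}, and of $t$ disjoint paths of length $t$, the
\emph{rungs}, which join corresponding vertices of the rails. A graph is
\emph{$L_t$-free} if it contains no subdivision of $L_t$. Since $L_t$ is
subcubic, this is the same as having no $L_t$ minor.

\begin{theorem}[main theorem]\label{thm:main}
Let $\mathcal C$ be a class of graphs closed under topological minors. Suppose
that $\mathcal C$ has treewidth at most two, or that $\mathcal C$ has bounded
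maximum degree. If $L_t\in\mathcal C$ for every $t$, then \WMD{} is NP-complete
on $\mathcal C$. Otherwise it is solvable in polynomial time on $\mathcal C$.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:hard} and~\ref{thm:algo}.
\end{proof}

Every minor-closed class is closed under topological minors, and so is its
restriction to a given maximum degree. Assuming $\mathrm P\ne\mathrm{NP}$, we
obtain the following.

\begin{itemize}
\item \emph{One excluded minor.} For every graph $H$, the weighted problem is
polynomial on the $H$-minor-free graphs of treewidth at most two if and only if
$H$ is a minor of some $L_t$.
\item \emph{Outerplanarity.} Outerplanar graphs are $L_3$-free, and $L_t$ is
$2$-outerplanar. So the weighted problem is polynomial on $k$-outerplanar
graphs exactly for $k=1$.
\item \emph{Pathwidth.} For $t\ge3$ the graph $L_t$ has pathwidth three. So the
weighted problem becomes hard exactly at pathwidth three. With \cite{COS}, the
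unweighted threshold is three or four.
\item \emph{Large $K_{2,t}$ minors are harmless.} The graph $L_t$ has
$\lfloor t/2\rfloor$ disjoint cycles. So both problems are polynomial on graphs
of treewidth two with bounded feedback vertex set number. This includes every
graph obtained by adding one vertex to a forest.
\end{itemize}

\subsection{Overview of the proof}

\emph{Hardness.} Benoit's reduction \cite{Benoit} places gadgets between two
paths so that certain ``diagonal'' vertices of distant gadgets can be confused.
We take this idea from there. With costs, each gadget can be a bare path
(Theorem~\ref{thm:hard}).

\emph{The algorithm.} We list all sets of pairs of vertices that have a
description of $O(\log n)$ bits. We then find a cheapest way to build the set
of all relevant pairs from them by repeated unions (Lemma~\ref{lem:dp}). The
output is always a resolving set. The work is to show that an optimal solution
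can be built in this way along a tree decomposition.

\emph{Independent families.} The pairs that one side of a cut leaves
unseparated have a short description, unless many of them can be separated
independently of each other. For bounded degree, such independence yields a
subdivided ladder. For treewidth two the same holds for a suitable kind of pair
(Theorem~\ref{thm:indep}). The proof uses the coarse Menger theorem for two
paths \cite{AHJKW,GP}.

\emph{Units.} For the other pairs, short descriptions can fail near vertices of
large degree. We show that the failure is confined to explicit pieces, called
units (Lemma~\ref{lem:shadow}). Each unit is solved recursively, and is
attached at a different node of the decomposition, where all demands on it are
known (Theorem~\ref{thm:deriv}).

\subsection{Open questions}

\begin{itemize}
\item \emph{Unit costs.} The algorithm applies to \textsc{Metric Dimension},
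but the reduction uses costs. So subdivided ladders are necessary for hardness
with unit costs in these classes, and we do not show that they are sufficient.
Which classes containing all $L_t$ are hard with unit costs?
\item \emph{Other classes.} We do not classify the minor-closed classes of
unbounded degree that contain $K_4$.
\end{itemize}

\subsection{Organisation}

Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:hard} proves
hardness. Section~\ref{sec:deriv} sets up the algorithm.
Sections~\ref{sec:indep} and~\ref{sec:shadow} supply the short descriptions.
Section~\ref{sec:tw2} assembles them for treewidth two, and
Section~\ref{sec:main} concludes.

\section{Definitions and distance tools}\label{sec:defs}

Throughout, $G$ is a connected graph with vertex set $V$, $n=|V|\ge3$, distance
$d$ and costs $c$. A \emph{geodesic} is a shortest path of $G$. Neighbours are
taken in $G$ unless another graph is named.

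\begin{definition}[bisectors]
A vertex $w$ \emph{reaches $x$ through $v$} if $d(w,x)=d(w,v)+d(v,x)$. A
\emph{pair} $p=\{x,y\}$ has two distinct \emph{ends}. It partitions $V$ into the
set $V_x$ of vertices closer to $x$, the set $V_y$ of vertices closer to $y$,
and the \emph{bisector} $\Bis(p)$. The vertices outside $\Bis(p)$
\emph{separate} $p$. A set \emph{leans to $y$} if it meets $V_y$ and misses
$V_x$.
\end{definition}

We use three consequences of the triangle inequality freely.
\begin{itemize}
\item[(D1)] If $w$ reaches $x$ through $v$, then $w$ reaches every vertex of
every $v$--$x$ geodesic through $v$.
\item[(D2)] A geodesic from a vertex of $V_x$ to $x$ stays in $V_x$. So $V_x$ is
connected.
\item[(D3)] If $w\in\Bis(p)$ reaches $y$ through $v$, then $v\notin V_x$. If
moreover $v\in\Bis(p)$, then $w$ reaches $x$ through $v$.
\end{itemize}

\begin{lemma}[two ports]\label{lem:ports}
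Let $f,g$ be real functions on a finite set $X$. Let $u,u'\in X$, the
\emph{extremes} of $X$, minimise and maximise $f-g$. If two functions of the
form $\min(f+\alpha,g+\beta)$ agree at $u$ and $u'$, then they agree on $X$. One
of the constants $\alpha,\beta$ may be infinite.
\end{lemma}

\begin{proof}
Subtract $g$ and put $\delta=f-g$. The function
$F(\delta)=\min(\delta+\alpha,\beta)$ satisfies
$F(\delta)=\min(F(\delta_1)+\delta-\delta_1,F(\delta_2))$ whenever
$\delta_1\le\delta\le\delta_2$.
\end{proof}

Usually $f$ and $g$ are the distances to two vertices that together meet every
path from $X$ to some vertex $v$. Then $d(\cdot,v)$ has the stated form on $X$.

\begin{definition}[tips, essential pairs]
An end $y$ of $p$ is a \emph{tip} if it has a neighbour through which every
vertex of $\Bis(p)$ reaches $y$. The pair is \emph{local}, with \emph{centre}
$v$, if one vertex $v$ has this property for both ends. The pair is
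\emph{essential} if it is local or has an end that is not a tip.
\end{definition}

\begin{lemma}[essential pairs suffice]\label{lem:ess}
A set that separates every essential pair is resolving.
\end{lemma}

\begin{proof}
Let $W$ be a set that is not resolving. We may assume $W\ne\emptyset$, since a
single vertex with two neighbours is not resolving either. Take a pair that $W$
does not separate, as close as possible to a fixed vertex of $W$. If it is not
essential, then all of $W$ reaches its ends through two distinct neighbours.
These form a closer unseparated pair, a contradiction.
\end{proof}

\begin{definition}[parts and sides]
Our tree decompositions are rooted and have maximum degree at most three.
Deleting an edge of the tree leaves a lower and an upper \emph{part}. We write
$\sigma$ for either part and $\bar\sigma$ for the other. The \emph{boundary} $S$
is the intersection of the two bags at the deleted edge. The \emph{side} of
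$\sigma$ is the union of the bags of $\sigma$, minus $S$. A vertex is
\emph{stationed} at the highest node whose bag contains it.
\end{definition}

\begin{definition}[treewidth two]\label{def:2tree}
If $G$ has treewidth at most two, fix a $2$-tree $\hG\supseteq G$ on $V$. It is
built from a \emph{root edge} by repeatedly adding a vertex adjacent to both
ends of an edge. A \emph{branch} at an edge $ab$ of $\hG$ is a component of
$\hG-\{a,b\}$. It is \emph{lower} if it avoids both ends of the root edge. Any
union of branches at $ab$ is called a side with boundary $\{a,b\}$.

We use only decompositions of the following form. There is one node for each
triangle of $\hG$. For each edge $ab$ with lower branches, there is a binary
tree of nodes with bag $\{a,b\}$ that merges these branches. Its top is the
root, or a child of the triangle in which $ab$ was created. Thus every boundary
is an edge of $\hG$.
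\end{definition}

We recall some standard facts. The graph $\hG$ can be found in polynomial time
and has no $K_4$ minor. A branch at $ab$ consists of a common neighbour $v$ of
$a$ and $b$ in $\hG$, its \emph{apex}, and of branches at $av$ and at $bv$. The
vertices of a lower branch at $ab$ are added after $a$ and $b$.

The neighbours of a vertex $h$ in $\hG$ induce a tree $T_h$. The branches at $ha$
correspond to the components of $T_h-a$. Every vertex outside $T_h\cup\{h\}$
lies in $\beta(ab)$ for exactly one edge $ab$ of $T_h$, where $\beta(ab)$ is the
union of the branches at $ab$ that avoid $h$.

\section{Hardness on subdivided ladders}\label{sec:hard}

\begin{theorem}[hardness]\label{thm:hard}
\WMD{} is NP-complete on the topological minors of the graphs $L_t$, even with
polynomially bounded costs.
\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from \textsc{Vertex Cover}.

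(1) \emph{The instance.} Replace each vertex of degree $\delta\ge1$ by a path on
$2\delta-1$ vertices, and attach its edges at distinct odd positions. Covering
this path takes at least $\delta-1$ vertices, and only the even positions
achieve that bound. The $\delta$ odd positions also cover all attached edges.
So the vertex cover number grows by exactly $\sum(\delta-1)$. We may therefore
start from a graph $F$ whose edges form disjoint paths and a matching, with a
budget $k$.

(2) \emph{The ladder.} List the vertices of $F$ path by path, and take one
\emph{vertex rung} for each. For each path edge, insert two \emph{guard rungs}
so that the ends of the edge are the only vertex rungs between them. Add a first
and a last rung, and number all rungs $0,\dots,M$. Rung $p$ joins the rail
vertices $s_p$ and $t_p$ and has length $\ell_p$.

Put $K=8M$ and $\ell_0=\ell_M=K$. Choose the other lengths in $(K,K+2M]$. Vertex
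rungs get even lengths, equal exactly for the ends of a matching edge. Guard
rungs get odd lengths, equal exactly for the two guards of a path edge.

When $\ell_q$ is even, let $r_q$ be the vertex of rung $q$ that is $\ell_q/2+q$
steps from $s_q$. Give cost $0$ to $s_0,t_M,r_0,r_M$, cost $1$ to the other
vertices $r_q$, and cost $k+1$ to all remaining vertices.

(3) \emph{Distances.} Let $u$ lie on rung $p$, $i$ steps from $s_p$. Put $x=i+p$
and $y=\ell_p-i-p$. Then
\begin{equation}\label{eq:corner}
d(s_0,u)=\min(x,\;K+2p+y),\qquad d(t_M,u)-M=\min(y,\;K-2p+x).
\end{equation}
For $q\ne p$, writing $a^+=\max(a,0)$, we have
\begin{equation}\label{eq:diag}
d(r_q,u)=\ell_q/2+\min\bigl(x+2(q-p)^+,\;y+2(p-q)^+\bigr).
\end{equation}
Indeed, the two terms correspond to the routes along the two rails. Their
average length is at most $\ell_q/2+K/2+2M$. A route that traverses a whole rung
has length at least $\ell_q/2-M+K$, which is larger.

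(4) \emph{The vertices of cost zero.} By \eqref{eq:corner}, the distances from
$s_0$ and $t_M$ tell which of the following three cases holds.
\begin{itemize}
\item If $y-x>4M$, they give $x$. Also $d(r_M,u)-K/2-2M$ equals $x-2p$ if $p<M$,
and $-x$ if $p=M$. This determines $p$, because $x\ge M$ on rung $M$.
\item If $y-x<-4M$, they give $y$. Also $d(r_0,u)-K/2$ equals $y+2p$ if $p>0$,
and $-y$ if $p=0$. This determines $p$, because $y\ge0$ on rung $0$.
\item Otherwise they give both $x$ and $y$, and $u$ is not on a rail.
\end{itemize}
It remains to separate the inner vertices $u,u'$ of rungs $p<p'$ that have the
same $(x,y)$, with $|y-x|\le4M$. Here $\ell_p=\ell_{p'}=x+y$. Neither $s_0$ nor
$t_M$ separates such a pair.

(5) \emph{Even length.} The vertex $r_p$ separates all these pairs, because
\[
d(r_p,u)<\ell_p/2+\min(x,y)\le d(r_p,u').
\]
So does $r_{p'}$. By \eqref{eq:diag}, no other $r_q$ separates the pair with
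$x=y$. Thus rungs $0$ and $M$ need nothing more, and a matching edge needs
$r_p$ or $r_{p'}$.

(6) \emph{Odd length.} Now $x\ne y$. If $p<q<p'$, then exactly one of the two
minima in \eqref{eq:diag}, for $u$ and for $u'$, equals $\min(x,y)$. So $r_q$
separates all these pairs. If $q<p$ or $q>p'$, then $r_q$ does not separate the
pair with $y=x+1$. Thus a path edge needs $r_q$ for one of its ends.

Hence there is a resolving set of cost at most $k$ if and only if $F$ has a
vertex cover of size at most $k$.
\end{proof}

\section{Descriptions and derivations}\label{sec:deriv}

From now on $t$ is fixed, $G$ is $L_t$-free, and $W$ is a resolving set of $G$.
Either $G$ has treewidth at most two, or its maximum degree is at most a fixed
$\Delta$. In the second case its treewidth is bounded, because $L_t$ is planar
\cite{RS}. We then fix a decomposition of bounded width, computed by
\cite{Bod}. Constants may depend on $t$ and $\Delta$.

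\begin{definition}[describable objects]
An object defined from $G$ and $W$ is \emph{describable} if a fixed procedure
computes it in polynomial time from $G$ and $O(\log n)$ bits of advice. The
advice may depend on $W$.
\end{definition}

In practice the advice is a bounded number of vertices and bits. A Boolean
combination of boundedly many describable sets is describable. Only finitely
many procedures occur in this paper. By running them on all advice strings, we
obtain in polynomial time a list $\mathcal R$ of sets of pairs. It contains
every set of pairs shown below to be describable, whatever $W$ is.

\begin{definition}[derivations]
A \emph{derivation} of a set $R$ of pairs is a rooted tree labelled by members
of $\mathcal R$, with label $R$ at the root. Each inner node has at most two
children, and its label is contained in the union of their labels. Each leaf
with a nonempty label carries a vertex that separates all its pairs. The
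\emph{cost} is the sum of the costs of these vertices.
\end{definition}

\begin{lemma}[the algorithm]\label{lem:dp}
A cheapest derivation of the set of essential pairs can be found in polynomial
time. Its vertices form a resolving set, of cost at most that of the derivation.
\end{lemma}

\begin{proof}
Let $\gamma(R)$ start as the least cost of a one-node derivation of $R$. In each
round, lower $\gamma(R)$ to $\gamma(R_1)+\gamma(R_2)$ whenever
$R\subseteq R_1\cup R_2$ and this is an improvement. Some cheapest derivation
repeats no label on a path from the root, so $|\mathcal R|$ rounds suffice. The
second claim follows from Lemma~\ref{lem:ess}.
\end{proof}

The next lemma builds derivations. Each pair has a node called its focus. We
need to know whether a part covers the pair only when the focus is outside that
part.

\begin{lemma}[assembling]\label{lem:assemble}
Let $\cT$ be a rooted tree of maximum degree at most three. Let $\cP$ be a
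describable set of pairs, each with a \emph{focus} in $\cT$, and let
$\cP=\bigcup_\nu C_\nu$, where $\nu$ ranges over the nodes. For a part $\sigma$,
put $C_\sigma=\bigcup_{\nu\in\sigma}C_\nu$, and let $F_\sigma$ be the set of
pairs with focus in $\sigma$. Suppose that $F_\sigma$ and
$C_\sigma\setminus F_\sigma$ are describable for every part. Then there are
describable sets $R_\nu$, equal to $\cP$ at the root, with
\begin{equation}\label{eq:rec}
R_\nu\subseteq C_\nu\cup\bigcup_{\mu\text{ child of }\nu}R_\mu .
\end{equation}
\end{lemma}

\begin{proof}
For the lower part $\sigma$ with top node $\nu$, put
$R_\nu=(C_\sigma\setminus F_\sigma)\cup(F_\sigma\setminus C_{\bar\sigma})$. This
is describable, since
$F_\sigma\cap C_{\bar\sigma}=C_{\bar\sigma}\setminus F_{\bar\sigma}$. At the
root use the same formula with $\sigma=\cT$.

Let $p\in R_\nu\setminus C_\nu$. Then $p\in C_\sigma$, so $p$ is covered in the
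part below some child $\mu$. If we can choose $\mu$ so that this part avoids the
focus, then $p\in R_\mu$. Otherwise this part contains the focus, $p$ is covered
nowhere else, and again $p\in R_\mu$.
\end{proof}

\section{Independent families}\label{sec:indep}

Fix a part $\sigma$ with side $A$ and boundary $S$.

\begin{definition}[eligible pairs, independence]
For bounded degree, a pair $\{x,y\}$ is \emph{eligible} if $y\notin A$. For
treewidth two we also require that $x\in A$, that $x$ is not a tip, and that $S$
does not lean to $y$. Pairs $p_i=\{x_i,y_i\}$ are \emph{independent} if there
are vertices $w_i\in A$ such that $w_j$ separates $p_i$ exactly when $j=i$.
\end{definition}

The vertices $w_i$ need not be landmarks.

\begin{theorem}[independent families are bounded]\label{thm:indep}
An independent family of eligible pairs, none of which is separated by
$W\cap A$, has bounded size.
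\end{theorem}

Suppose that there are arbitrarily large such families. Below, ``many'' means a
number that tends to infinity with the size of the family. We pass to
subfamilies with many members a bounded number of times, renumbering each time.

\emph{Slabs.} Choose for every vertex a node containing it, in $\bar\sigma$ if
the vertex is outside $A$. The $w_i$ are distinct, bags are bounded and the tree
is subcubic. So $\sigma$ contains a path on which the nodes of many $w_i$ have
distinct projections. All of $\bar\sigma$ projects to one node.

Consider the intervals between the projections of $w_i$ and $x_i$. Many are
pairwise disjoint, or many share a node. So we may take edges $e_0,\dots,e_m$,
in order along the path, such that $w_i$ projects between $e_{i-1}$ and $e_i$,
and $\bar\sigma$ projects beyond $e_m$. Moreover, either each $x_i$ projects
between $e_{i-1}$ and $e_i$, or no $x_i$ projects between $e_0$ and $e_m$.

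Let $Z_i$ be the boundary at $e_i$. The \emph{slab} $G_i$ is the subgraph of $G$
induced by all bags that project between $e_{i-1}$ and $e_i$. Put
$D_i=V(G_i)\setminus(Z_{i-1}\cup Z_i)\subseteq A$. We may \emph{thin} the family
by keeping only some of the $e_i$, and one index between consecutive kept
edges.

By the sunflower lemma we may assume that $Z_i\cap Z_j$ is one set $H$ for all
$i\ne j$. After thinning again, $w_i\in D_i$ for all $i$, and one of the
following holds.
\begin{itemize}
\item[(in)] $x_i\in D_i$ for all $i$.
\item[(out)] Every $x_i$ lies in a bag before $e_0$ or beyond $e_m$.
\end{itemize}
For treewidth two we have $|H|\le2$. So the next three lemmas prove
Theorem~\ref{thm:indep}.

The first uses the following theorem of Albrechtsen et al.\
\cite[Theorem~2]{AHJKW}, found independently with another constant by
Georgakopoulos and Papasoglu \cite{GP}. \emph{For vertex sets $X,Y$ of a graph
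and an integer $t\ge1$, either there are two $X$--$Y$ paths at distance at least
$t$ from each other, or some ball of radius $129t$ meets every $X$--$Y$ path.}

\begin{lemma}[disjoint boundaries]
The degree is not bounded by $\Delta$ in such a configuration, and for treewidth
two the case $H=\emptyset$ is impossible.
\end{lemma}

\begin{proof}
If the degree is bounded, only boundedly many slabs contain a neighbour of $H$
outside $H$. Restrict to a long interval of other slabs, and delete $H$ from all
$G_i$ and $Z_i$. In both cases the $Z_i$ are now disjoint. Put
$G[i,j]=G_{i+1}\cup\dots\cup G_j$.

(1) \emph{One component.} Colour each triple $i<j<k$ by the partition of $Z_j$
given by the components of $G[i,k]$. By Ramsey's theorem we may assume, for
$0<j<m$, that two vertices of $Z_j$ connected in $G[0,m]$ are connected in
$G[j-1,j+1]$.

Each component of $G[0,m]$ meets $Z_0\cup Z_m$, so there are boundedly many.
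Thin, keeping $e_0$ and $e_m$, so that one component $C$ contains all $w_i$. We
may also assume that either $x_i\in C\cap D_i$ for all $i$, or no $x_i$ lies in
$C\setminus(Z_0\cup Z_m)$.

(2) \emph{Gates.} Let $r=3t^2$ and $0<i<m-r$. Suppose that $C$ has two
$Z_i$--$Z_{i+r}$ paths at distance at least $t$ in $C$. Both meet every $Z_j$ with
$i<j<i+r$. By (1), each $G[j-1,j+1]$ contains a path between them. Every third
$j$ gives $t^2$ disjoint such paths, each of length at least $t$. By the
Erd\H{o}s--Szekeres theorem, $t$ of them are the rungs of a subdivision of $L_t$,
a contradiction.

So there is a \emph{gate}: a vertex $g$ of $C\cap G[i,i+r]$ such that every
$Z_i$--$Z_{i+r}$ path of $C$ comes within distance $258t$ of $g$ in $C$.

(3) \emph{No $x_i$ lies in $C\setminus(Z_0\cup Z_m)$.} Take gates $g,g'$ before
and after many $w_i$. For $z\in C\cap Z_0$, the number
$d_C(w_i,z)-d_C(w_i,g)-d_C(g,z)$ is bounded. The same holds for $Z_m$ and $g'$.
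Pass to indices for which these numbers do not depend on $i$.

For every end $v$ of a pair $p_j$, a path from $w_i$ to $v$ stays in $C$ until
it meets $Z_0\cup Z_m$. Hence
\[
d(w_i,v)=\min\bigl(d_C(w_i,g)+\alpha_v,\;d_C(w_i,g')+\beta_v\bigr).
\]
By Lemma~\ref{lem:ports}, a vertex $w_i$ other than the two extremes does not
separate $p_i$. This is a contradiction.

(4) \emph{All $x_i$ lie in $C\cap D_i$.} By Ramsey's theorem we may assume that
$w_j$ reaches $y_i$ through one fixed $s\in S$ whenever $j<i$. For $j\ne i$ we
then have $d(w_j,x_i)\le d(w_j,s)+d(s,y_i)$, with equality if $j<i$. So for
$i_1<i_2<i_3<i_4$,
\begin{equation}\label{eq:four}
d(w_{i_1},x_{i_4})+d(x_{i_2},w_{i_3})\le d(w_{i_1},x_{i_2})+d(w_{i_3},x_{i_4}).
\end{equation}

Choose gates $g_1,g_2,g_3,g_4$ in this order. Between $g_1$ and $g_2$, choose in
order two indices $i_1,i_2$, two gates $g,g'$ and two indices $i_3,i_4$. Choose a
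second such group between $g_3$ and $g_4$. Space all positions widely, and keep
them far from $0$ and $m$. A path between two of the gates then meets many of
the sets $Z_j$, so the gates are arbitrarily far apart in $G$.

Consider a geodesic for a term on the left of \eqref{eq:four}, starting at its
earlier end. Either it passes near $g$ and then near $g'$, or it \emph{wraps}: it
starts by running in $C$ to $Z_0$, and ends by running in $C$ from $Z_m$. A
wrapping geodesic of the first group passes near $g_1,g_4,g_3,g_2$ in this
order. One of the second group passes near $g_3,g_2,g_1,g_4$. They give,
respectively,
\begin{align*}
d(g_1,g_2)&\ge d(g_3,g_4)+d(g_2,g_3)-O(t),\\
d(g_3,g_4)&\ge d(g_1,g_2)+d(g_2,g_3)-O(t).
\end{align*}
These cannot both hold, so in one group neither geodesic wraps. In that group,
by the triangle inequality, the left side of \eqref{eq:four} exceeds the right
side by at least $2d(g,g')-O(t)$. This is a contradiction.
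\end{proof}

\begin{lemma}[equal boundaries]
For treewidth two, the case $H=\{h,z\}$ is impossible.
\end{lemma}

\begin{proof}
Each $D_i$ is a union of branches at $hz$. Case (out) contradicts
Lemma~\ref{lem:ports}, so assume (in).

(1) Put $F_v(w)=\min_{s\in H}(d(w,s)+d(s,v))$. Discard the at most two indices
whose slabs contain the extremes of $W\cap\bigcup_jD_j$. For every other $i$, the
functions $F_{x_i}$ and $F_{y_i}$ agree at the extremes, hence on $W\cap D_i$. So
each $w\in W\cap D_i$ has $d(w,x_i)=d(w,y_i)=F_{x_i}(w)$. That is, it reaches
$x_i$ through $H$.

(2) We find in $D_i$ a neighbour $n_i$ of $H$ that all landmarks reach through
$H$. Only the landmarks in the branch containing $x_i$ need checking. Let $v$ be
the apex of this branch, and $B$ the union of the branches at $zv$ inside it. By
symmetry between $h$ and $z$, assume $x_i\notin B$.

If $h$ reaches $x_i$ through $z$, then so do these landmarks. In that case let
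$n_i$ be the second vertex of a $z$--$x_i$ geodesic.

Otherwise let $n_i$ be the second vertex of an $h$--$x_i$ geodesic, so
$n_i\notin B$. A landmark that reaches $x_i$ through $h$ reaches $n_i$ through
$h$. Any other landmark $w$ of the branch has a geodesic to $x_i$ that avoids $h$
and passes through $z$ and then $v$. So $w\in B$, and $w$ reaches $v$ through
$z$. Every path from $w$ to $n_i$ meets $z$ or $v$. Hence $w$ reaches $n_i$
through $z$.

(3) The vector $(d(h,n_i),d(z,n_i))$ takes at most six values. So two of the
$n_i$ are not separated by $W$, a contradiction.
\end{proof}

\begin{lemma}[boundaries sharing one vertex]
For treewidth two, the case $H=\{h\}$ is impossible.
\end{lemma}

\begin{proof}
Write $Z_i=\{h,z_i\}$. Let $d'$ be the distance in $\hG-h$, where the edges not
in $G$ have length $n$, and put $d'(\cdot,h)=\infty$. Put $\eta=d(\cdot,h)$,
$\lambda=d'(\cdot,z_0)$ and $\rho=d'(\cdot,z_m)$. Then
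\[
d(u,v)=\min\bigl(\eta(u)+\eta(v),\;d'(u,v)\bigr).
\]
Each $z_i$ is a cut vertex of $\hG-h$. So for $w\ne h$ in a slab $G_j$, the
following hold up to additive constants that depend only on $i$.
\begin{itemize}
\item $d'(w,y_i)$ is $\rho(w)$.
\item $d'(w,x_i)$ is $\rho(w)$ if $x_i$ lies after $G_j$, and $\lambda(w)$ if it
lies before $G_j$.
\end{itemize}
Moreover, $\lambda-\rho$ increases strictly along the $z_j$, and on $G_j-h$ it
lies between its values at $z_{j-1}$ and $z_j$. So it is strictly smaller on
$G_j-h$ than on $G_k-h$ when $k\ge j+2$.

(1) \emph{Case (out).} If many $x_i$ lie beyond $e_m$, then
Lemma~\ref{lem:ports} with $\eta,\rho$ gives a contradiction. So let all $x_i$
lie before $e_0$. By Ramsey's theorem, we may assume that the terms attaining
the minima for $d(w_j,x_i)$ and $d(w_j,y_i)$ depend only on whether $j<i$ or
$j>i$.

Suppose that one of these terms is not the term through $h$. Take $i=m$ or
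$i=1$ accordingly. The difference of two of $\lambda,\eta,\rho$ is then constant
on all other $w_j$, and Lemma~\ref{lem:ports} again gives a contradiction.

So $w_j$ reaches $x_i$ and $y_i$ through $h$ for all $j\ne i$, and
$\eta(x_i)=\eta(y_i)$. As $w_i$ separates $p_i$, it does not reach both ends
through $h$. Hence it is the unique minimiser of $\lambda-\eta$ or of
$\rho-\eta$ among the $w_j$. This can hold for only two indices.

From now on assume (in). We may assume that $h$ lies in all $V_{y_i}$, in all
$V_{x_i}$, or in all $\Bis(p_i)$.

(2) \emph{The case $h\in V_{y_i}$.} By (D3), $d(w_j,x_i)=d'(w_j,x_i)$ for
$j\ne i$. Since $\lambda-\rho$ increases, all but two of the $w_j$ with $j>i$
reach $y_i$ through $h$. Taking $i=1$, we may thin so that $\lambda-\eta$ is
constant on the $w_j$ and $\eta-\rho$ increases strictly.

Now some $w_j$ with $j>3$ reaches $y_3$ through $h$. So do $w_1$ and $w_2$, whose
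values of $\eta-\rho$ are smaller. The equations $d(w_j,x_3)=d(w_j,y_3)$ for
$j=1,2$ then give them equal values of $\eta-\rho$, a contradiction.

(3) \emph{The case $h\in V_{x_i}$.} By (D3), $d(w,y_i)=d'(w,y_i)$ for all
$w\in\Bis(p_i)$. In particular $d'(w_{i+1},x_i)\ge d'(w_{i+1},y_i)$. Since
$\lambda-\rho$ increases, this inequality is strict for the vertices of the
slabs $G_j$ with $j\ge i+3$. So the vertices of $\Bis(p_i)$ in these slabs reach
$x_i$ through $h$.

With $i=1$, this shows that $\eta-\rho$ is constant on the vertices of
$\Bis(p_1)$ in $G_4,\dots,G_m$. Let $X$ be the set of landmarks in these slabs
outside $Z_3\cup Z_m$. It lies in $A$, hence in every $\Bis(p_i)$.

Let $4\le i\le m-3$. The equation $\eta(w)+\eta(x_i)=d'(w,y_i)$ holds at
$w_{i+3}$, so it holds on $X$. Thus $X$ reaches $x_i$ through $h$.

An $h$--$x_i$ geodesic lies in $V_{x_i}$. It avoids $z_{i-1}$ and $z_i$, since
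these lie on a $w_1$--$y_i$ geodesic. So its second vertex $n_i$ lies in $D_i$.
The landmarks of $X$ reach $n_i$ through $h$, and all others reach it through
$h$, $z_3$ or $z_m$. The neighbours of $h$ have at most nine distance vectors to
$z_3,z_m$. So two of the $n_i$ are not separated by $W$, a contradiction.

(4) \emph{The case $h\in\Bis(p_i)$.} Let $A'\subseteq A$ be the side at
$e_{m-1}$ containing $D_1$, and let $i<m$. If $Z_m$ leaned to $y_i$, then so
would $S$, by (D2). Hence $V_{y_i}$ misses $Z_m$, and therefore misses $A'$. So
$w_i\in V_{x_i}$, and $w_i$ does not reach $x_i$ through $h$.

In contrast, every $w\in A'\cap\Bis(p_i)$ reaches $x_i$ through $h$. This is
(D3) if $w$ reaches $y_i$ through $h$. Otherwise $w$ reaches $y_i$ through
$z_{m-1}$ and then $z_m$. By (D3), $z_m\in\Bis(p_i)$, so a $w$--$x_i$ geodesic
passes through $z_{m-1}$ and then $z_m$. It can return to $A'$ only through $h$.

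Fix an $h$--$x_i$ geodesic for each $i$. Either it contains $z_{m-1}$, or its
second vertex is in $A'$ and is reached through $h$ by all of $W\cap A'$. There
are at most three such second vertices, because they need distinct distances to
$z_{m-1}$. So many of these geodesics share a vertex $v\ne h$.

Among them choose $i,j$ so that $v\notin G_i$ and $G_i$ lies between $v$ and
$G_j$. The geodesic $R$ from $h$ to $x_j$ contains $z_{i-1}$ and $z_i$. Its
segment between them forms with $h$ a cycle $O$ of $\hG$. As $w_i\in\Bis(p_j)$,
the vertex $w_i$ reaches all of $R$ through $h$.

It follows that a $w_i$--$x_i$ geodesic avoids $O$. So it lies in a component
$\Gamma\subseteq D_i$ of $\hG-V(O)$. A $w_i$--$h$ geodesic meets $O$ only in $h$,
so $\Gamma$ is adjacent to $h$. As $\hG$ has no $K_4$ minor, $\Gamma$ has at most
one other neighbour in $\hG$. The chosen $h$--$x_i$ geodesic visits
$v\notin\Gamma$, so it enters $\Gamma$ through this other neighbour $a$.

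Thus $h$ reaches $x_i$ through $a$. So does every vertex outside $\Gamma$, and so
does every vertex of $\Gamma\cap\Bis(p_i)$. Hence $x_i$ is a tip, contrary to
eligibility.
\end{proof}

The next step is the spanning-set argument for intersection-closed families,
familiar from learning theory \cite{HSW}.

\begin{corollary}[eligible pairs are describable]\label{cor:eligible}
If $A$ is describable, then so is the set $E$ of eligible pairs that $W\cap A$
does not separate.
\end{corollary}

\begin{proof}
Put $X=A\cap\bigcap_{p\in E}\Bis(p)$. Since $W\cap A\subseteq X$, an eligible
pair lies in $E$ if and only if its bisector contains $X$. Take a minimal subset
of $E$ that defines the same set $X$. By minimality it is independent. By
Theorem~\ref{thm:indep} it has bounded size, so it can serve as advice.
\end{proof}

\section{Shadows and units}\label{sec:shadow}

In this section and the next, $G$ has treewidth at most two.

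For a vertex $a$, let $\Pi(a)$ be the set of vertices $x\ne a$ that every
landmark reaches through $a$. As $W$ is resolving, these vertices have distinct
distances to $a$. By (D1), $\{a\}\cup\Pi(a)$ is a geodesic starting at $a$, and
its last vertex determines it. So $\Pi(a)$ is describable for any one vertex
$a$.

\begin{definition}[shadow, spine]
Let $A$ be a side with boundary $\{h,z\}$. A vertex is \emph{dark} for $(A,h)$ if
every landmark in $A$ reaches it through $h$. The \emph{shadow} $\Sh(A,h)$ is the
set of dark vertices in $A$.

Let $N$ be the set of neighbours of $h$ in the shadow. They need distinct
distances to $z$, so $|N|\le3$. The \emph{spine} $P$ is the smallest subtree of
$T_h$ containing $N\cup\{z\}$, rooted at $z$. For $a\in P$, let $U_a$ be the union
of the branches at $ha$ that lie in $A$ and miss $P$.
\end{definition}

The side $A$ is partitioned into $V(P)\setminus\{z\}$, the sets $U_a$, and the
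sets $\beta(e)$ for the edges $e$ of $P$.

\begin{definition}[units]
A vertex $a$ of $P$ is \emph{plain} if the following hold:
\begin{itemize}
\item $a$ is dark, has degree two in $P$, and is not in $N\cup\{z\}$;
\item no $h$--$a$ geodesic contains the parent of $a$;
\item some landmark, called a \emph{witness}, does not reach $a$ through $h$.
\end{itemize}
Suppose that $a$ is plain, and that $U=U_a$ contains a landmark and avoids the
root edge. Then $U$ is a \emph{unit of $(A,h)$}, with \emph{hub} $h$ and
\emph{anchor} $a$. Its \emph{hanging set} $H(U)$ consists of the vertices of $U$
that $h$ reaches through $a$. A \emph{unit} is a unit of some $(A,h)$.
\end{definition}

\begin{lemma}[the shadow]\label{lem:shadow}
Let $A$ be a side with boundary $\{h,z\}$.
\begin{enumerate}
\item[\rm(i)] For $a\in P$, the set $\Sh(A,h)\cap U_a$ equals $\Pi(a)\cap U_a$ if
$a$ is dark, and is empty otherwise. The vertex $h$ reaches all of it through
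$a$.
\item[\rm(ii)] If $A$ is describable, then so are the family of units of
$(A,h)$ and the part of the shadow outside these units.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D1), a geodesic from $h$ to a vertex of the shadow is entirely dark. So it
meets $N\cup\{z\}$.

(1) We prove (i). Such a geodesic to $x\in U_a$ must pass through $a$. Then $a$
is dark, and the landmarks in $A$ reach $x$ through $a$. The other landmarks
reach $x$ through $h$ or $a$, hence through $a$. Conversely, if $a$ is dark, then
so is $\Pi(a)$.

(2) \emph{The spine.} A geodesic from $h$ through $v\in N\cup\{z\}$ to $a\in P$
contains every vertex of the $v$--$a$ path of $P$. So the dark vertices of $P$
form a union of at most four subtrees. As $P$ has at most four leaves, this set
is describable. Also, only boundedly many edges of $P$ have exactly one dark
end.

(3) \emph{The sets $\beta(ab)$.} If neither $a$ nor $b$ is dark, then no vertex
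of $\beta(ab)$ is. A landmark in $\beta(ab)$ reaches $h$ through $a$ or $b$, and
that vertex is not dark. So if both are dark, then $\beta(ab)$ has no landmark
and is entirely dark.

Now let $a$ be dark and $b$ not. A vertex $x\in\beta(ab)$ is dark exactly when
all of $W\cap A$ reaches it through $a$. If $\beta(ab)$ has no landmark, two
extremes decide this, by Lemma~\ref{lem:ports}. If it has a landmark, then that
landmark reaches each dark $x$ through $b,h,a$ in this order. So $b$ reaches $x$
through $a$, and hence all landmarks do. The dark part of $\beta(ab)$ is then
$\beta(ab)\cap\Pi(a)$.

(4) \emph{Vertices that are not plain.} Call $a\in P$ \emph{loaded} if $U_a$
meets the shadow. If $a$ is loaded, there is no $a'\in P\cap\Pi(a)$ that $h$
reaches through $a$. Otherwise the geodesic $\Pi(a)$ would pass through $h$
between $a'$ and a dark vertex of $U_a$, although $h$ reaches both through $a$.

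We claim that only boundedly many loaded vertices are not plain. Delete from $P$
the set $N\cup\{z\}$ and the vertices of degree at least three. Boundedly many
paths remain.

Suppose that $a$ is above $a'$ on one of them, that $a'$ is dark, and that some
$h$--$a'$ geodesic contains the parent of $a'$. This geodesic also contains $a$.
So the landmarks in $A$ reach $a'$ through $a$. The other landmarks do too, as
each of their geodesics to $a'$ contains $h$ or $a$. Thus $a'\in\Pi(a)$, and $a$
is not loaded. So each path has at most one loaded vertex that violates the
second condition.

A vertex without a witness lies in $\Pi(h)$. Of two such vertices $a,a'$ with
$a$ nearer to $h$, the second lies in $\Pi(a)$ and is reached from $h$ through
$a$. So at most one of them is loaded. This proves the claim.

(5) \emph{Conclusion.} The set of plain vertices is describable, since the
extremes of $W\setminus A$ decide whether a witness exists. Let $a$ be plain. If
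$U_a$ has no landmark, it is entirely dark, so it has no neighbour of $h$. If it
has a landmark, that landmark reaches $a$ through $h$, so $U_a$ has a neighbour
of $h$. Hence we can recognise the units.

Finally, we add $\Pi(a)$ to the advice for the loaded vertices that are not
plain, and for the at most two $a$ such that $U_a$ meets the root edge. With
(1)--(3), this proves (ii).
\end{proof}

Let $U$ be a unit with hub $h$ and anchor $a$. It is the union of all branches
at $ha$ except two. One, $B^-$, contains the child of $a$ in the spine, and the
other, $B^+$, contains the parent. The definition and Lemma~\ref{lem:shadow}(i)
give three properties.
\begin{itemize}
\item[(U1)] Every $h$--$a$ geodesic has inner vertices, all of them in $B^-$.
\item[(U2)] There is a witness, and all witnesses lie in $B^+$.
\item[(U3)] The landmarks of $U$ reach every vertex outside $U$ through $h$.
Moreover $\Sh(U,h)=U\cap\Pi(a)\subseteq H(U)$, and this set has no neighbour of
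$h$.
\end{itemize}
For (U3), note that the landmarks of $A\setminus U$ reach all of $U$ through $h$,
so $\Sh(U,h)=\Sh(A,h)\cap U$. By (U1) and (U2), the hub and the anchor determine
the unit.

\begin{lemma}[how units meet]\label{lem:units}
Let $U$ be a unit with hub $h$ and anchor $a$.
\begin{enumerate}
\item[\rm(i)] Let $A'\supseteq U$ be a side with boundary $\{h',z'\}$. If $a$ is
dark for $(A',h')$ and $a\ne h'$, then $h'=h$. If also $a\ne z'$, then $U$ is a
unit of $(A',h)$.
\item[\rm(ii)] Distinct units have distinct anchors.
\item[\rm(iii)] Two units are disjoint or nested. If $U\subsetneq U'$ and $U'$ is
a unit with hub $h'$, then $h\in U'\cup\{h'\}$ and $a\notin\Sh(U',h')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A landmark of $U$ has a geodesic to $a$ through $h'$, and it leaves $U$
through $h$. So $h'$ lies on an $h$--$a$ geodesic. Suppose $h'\ne h$. Then
$h'\in B^-$ and $z'\in B^-\cup\{h,a\}$. Hence $B^+\subseteq A'$. A witness now
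reaches $a$ through $h'$, and so through $h$, which is absurd.

Now let $a\ne z'$. The witnesses lie outside $A'$, so $z'\in B^+$ and
$B^-\subseteq A'$. By (U1), $B^-$ contains a dark neighbour of $h$. By (U3), $U$
contains none. So $a$ is plain for $(A',h)$, and $U_a=U$.

(ii) Let $U_1,U_2$ have anchor $a$ and hubs $h_1\ne h_2$. Let $U_1$ be a unit of
$(A_1,h_1)$. By (i), $U_2\not\subseteq A_1$. Each branch of $U_2$ is adjacent in
$\hG$ to $a\in A_1$, so $U_2$ meets the boundary of $A_1$. That boundary is an
edge of $\hG$, so $h_1\in U_2$. Symmetrically $h_2\in U_1$. As units consist of
lower branches, each hub was added to $\hG$ after the other, a contradiction.

(iii) Unions of lower branches at different edges are disjoint or nested. Two
units at the same edge have hub and anchor exchanged. By (U3), a common branch
has no landmark. It then lies in both shadows, so it contains no neighbour of
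either boundary vertex. This is impossible, as $G$ is connected.

Let $U\subsetneq U'$. If $h$ were the anchor of $U'$, a landmark of $U$ would
reach $h$ through $h'$, and hence through $a$. This contradicts (U3). So
$h\in U'\cup\{h'\}$. Finally, the spine of $(U',h')$ is a single vertex by (U3),
so $(U',h')$ has no unit. By (i), $a\notin\Sh(U',h')$.
\end{proof}

\begin{lemma}[hanging ends]\label{lem:hang}
Let $U$ be a unit with hub $h$ and anchor $a$. Let $p=\{x,y\}$ with $y\in H(U)$,
$x\notin U$ and $h\in\Bis(p)$. Then every vertex of $\Bis(p)$ reaches $y$ through
$a$, so $y$ is a tip. If $p$ is essential and $x$ is a tip too, then $p$ is local
with centre $a$.
\end{lemma}

\begin{proof}
Every vertex outside $U$ reaches $y$ through $h$ or $a$, hence through $a$. A
vertex $w\in U\cap\Bis(p)$ reaches $x$ through $h$ or $a$. In the first case
apply (D3). In the second case use $d(a,x)\ge d(h,x)-d(h,a)=d(a,y)$.

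For the last claim, $d(h,x)=d(h,y)>d(h,a)$ shows that $x\notin\{h,a\}$ and that
$h$ is not adjacent to $y$. So $a$ is the only possible common neighbour of $x$
and $y$.
\end{proof}

\section{The derivation for treewidth two}\label{sec:tw2}

At each edge of $\hG$ there are at most two units, and they are disjoint. Group
the lower branches at the edge into these units and a remainder. Merge the
branches of each group one by one in a fixed order, and then merge the groups.
This gives a decomposition $\cT$ as in Definition~\ref{def:2tree}. All its sides
are describable, and every unit is the side of a lower part.

\begin{definition}[the focus]
Name the ends of each essential pair $x,y$ so that $x$ is not a tip, unless the
pair is local. If some bag contains both ends, the \emph{focus} is the highest
such node. Otherwise take the shortest path of $\cT$ from a node containing $x$
to a node containing $y$. By (D2), the edges whose boundary leans to $y$ form a
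final segment of this path. The focus is the node where this segment starts, or
the last node if the segment is empty.
\end{definition}

If $x$ and $y$ lie in opposite sides at an edge, the focus is in the part of $x$
exactly when the boundary leans to $y$. If both ends lie in the boundary, it is
in the upper part. In the remaining case only one side contains an end, and the
focus is in its part. So every set $F_\sigma$ is describable.

\begin{definition}[the task of a unit]
Let $R(V)$ be the set of essential pairs. For a unit $U$ with hub $h$ and anchor
$a$, let $R(U)$ consist of the essential pairs of three kinds:
\begin{enumerate}
\item[(a)] both ends are outside $U$, and $h$ separates the pair;
\item[(b)] one end is in $U\setminus\Pi(a)$, the other is outside $U$, and $h$
does not separate the pair;
\item[(c)] both ends are in $U$, and $W\setminus U$ does not separate the pair.
\end{enumerate}
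\end{definition}

The set $W\cap U$ separates all of $R(U)$, by (U3) and because $W$ is resolving.
The set $R(U)$ is described by $U$, by $\Pi(a)$ and by the extremes of
$W\setminus U$. The length of this description does not depend on how deeply $U$
is nested.

\begin{theorem}[the derivation]\label{thm:deriv}
If $U_0$ is a unit or $U_0=V$, then $R(U_0)$ has a derivation of cost at most
$c(W\cap U_0)$.
\end{theorem}

\begin{proof}
We use induction on $|U_0|$. Put $\cP=R(U_0)$. If $U_0$ is a unit, let $h_0$ be
its hub.

(1) \emph{The members.} Consider the families of pairwise disjoint units,
properly contained in $U_0$, in which every hub that occurs does so at least
three times. Let $\cG$ be one with the largest union, possibly empty. We call
its units \emph{members}.

Let $\cT_0$ be the lower part of $\cT$ with side $U_0$, or all of $\cT$ if
$U_0=V$. In it, contract the part of each member $U$ to a leaf, also called $U$.
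Foci in a contracted part move to its leaf. The pairs of $\cP$ not contained in
$U_0$ get the top node as their focus.

From now on $\sigma$ is a part of $\cT_0$. Its side $A$ and boundary $S$ are those
of the corresponding part of $\cT$. For $h\in S$, we claim that all but at most
two of the units of $(A,h)$ inside $U_0$ are members.

Such a unit is not properly contained in a member $U'$. Indeed, we would have
$U'\subseteq A$, so Lemma~\ref{lem:units}(iii) would make $h$ the hub of $U'$. By
Lemma~\ref{lem:units}(ii) the anchor would lie in $U'$, hence in $\Sh(U',h)$,
contrary to (iii).

If three such units were missing from $\cG$, add them, and delete the members
inside them. A deleted member has hub $h$, or has its hub inside a new unit. In
the second case all members with that hub are deleted. So the new family is
admissible. Its union is larger, because the apices of the branches of a new
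unit lie in no smaller unit. This proves the claim.

Let $\cG(\sigma,h)$ be the set of members in $\sigma$ whose anchor is dark for
$(A,h)$. By Lemma~\ref{lem:units}(i),(ii), all but at most two of them are units
of $(A,h)$. By the claim and Lemma~\ref{lem:shadow}, the family $\cG(\sigma,h)$
is describable. So is the part of $\Sh(A,h)\cap U_0$ outside its members, and so
is
\[
\Sh^+(\sigma,h)=\bigl(\Sh(A,h)\cap U_0\bigr)\cup\bigcup_{U\in\cG(\sigma,h)}H(U).
\]

(2) \emph{Covering.} For a node $\nu$ that is not a member, let $K_\nu$ be the set
of pairs of $\cP$ separated by a landmark stationed at $\nu$. For a member $U$,
let $K_U$ consist of:
\begin{itemize}
\item its \emph{hub pairs}, the pairs of $\cP$ separated by its hub;
\item its \emph{own pairs}, the pairs of $\cP\cap R(U)$ that are of kind (c), or
of kind (b) with no end in $H(U)$.
\end{itemize}
These sets are describable. Put $K_\sigma=\bigcup_{\nu\in\sigma}K_\nu$.

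Let $X_\sigma$ consist of the landmarks stationed in the part of $\cT$
corresponding to $\sigma$, and of the vertices of $S$ that are hubs of members in
$\sigma$. It differs from $W\cap A$ only inside $S$.

Let $p\in\cP$ have at most one end in $A$, and assume $p\subseteq U_0$ if
$\sigma$ is upper. Then $p\notin K_\sigma$ if and only if one of the following
holds:
\begin{itemize}
\item[(A)] $X_\sigma\subseteq\Bis(p)$;
\item[(B)] for some member $U$ in $\sigma$, with hub $h$, the pair has an end in
$H(U)$, and $(X_\sigma\setminus U)\cup\{h\}\subseteq\Bis(p)$.
\end{itemize}
This follows from three observations. First, the landmarks outside $U_0$ do not
separate a pair of $\cP$ inside $U_0$. Second, the landmarks of a member that
contains no end of $p$ separate $p$ exactly when its hub does. Third, if the hub
of a member in $\sigma$ is not in $S$, then all members with this hub are in
$\sigma$, and one of them contains no end of $p$.

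(3) \emph{The sets $K_\sigma\setminus F_\sigma$ are describable.} Let $p$ have
its focus outside $\sigma$. If $p$ has no end in $A$, the extremes of $X_\sigma$
decide (A), and (B) fails.

Suppose that $p\subseteq U_0$ is not local and its end in $A$ is $x$. Then $p$ is
eligible. Lemma~\ref{lem:hang} excludes (B), and Corollary~\ref{cor:eligible}
decides (A).

In the other cases call the end in $A$ $y$, and the other end $x$. If
$S\subseteq V_y$, then no vertex of $A\cup S$ is in $\Bis(p)$. So
$p\notin K_\sigma$ exactly when $X_\sigma$ is empty. Otherwise we find a
\emph{pivot} $s\in S$ with the following property. A vertex $w$ occurring in (A)
or (B) lies in $\Bis(p)$ if and only if it reaches $y$ through $s$ and satisfies
a second condition.
\begin{itemize}
\item If $S$ leans to $y$, the pivot is the vertex of $S\cap\Bis(p)$. By (D3),
the second condition is that $w$ reaches $x$ through $s$.
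\item If $p$ is local with ends in opposite sides, the pivot is its centre. The
second condition is the same.
\item If $p\not\subseteq U_0$, then $p$ is of kind (b) and $\sigma$ is lower. Here
$w$ reaches $x$ through $h_0$, so $w\in\Bis(p)$ exactly when it reaches $y$
through $h_0$. Take $s$ on an $h_0$--$y$ geodesic. The second condition is that
$w$ reaches $s$ through $h_0$.
\end{itemize}

By Lemma~\ref{lem:ports}, the extremes decide whether all of $X_\sigma$ satisfies
the second condition. The hub of a member satisfies it exactly when the
landmarks of that member do. A vertex outside a member $U$ reaches $y\in H(U)$
through $s$ exactly when it reaches the anchor of $U$ through $s$.

Therefore (A) or (B) holds if and only if $X_\sigma$ satisfies the second
condition, $X_\sigma\cap S$ reaches $y$ through $s$, and $y\in\Sh^+(\sigma,s)$.
This is describable by (1). For local pairs inside $U_0$ with ends in opposite
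sides, the argument works wherever the focus is.

(4) \emph{Leftover pairs.} A pair of $\cP$ in no set $K_\nu$ is \emph{leftover}.
It is separated by a landmark of $U_0$. This landmark lies in a member $U$, and
the hub of $U$ does not separate the pair. If the pair were inside $U$, it would
be an own pair of $U$, or be covered elsewhere. So it has one end $y\in H(U)$ and
one end $x\notin U$, and it belongs to $R(U)$.

We call $U$ the \emph{owner} of the pair. The end $x$ lies in no member.
Otherwise it would be in the hanging set of that member, and by
Lemma~\ref{lem:hang} two members would have the same anchor. So the owner is
unique.

Let $C_\nu$ be $K_\nu$ together with the leftover pairs with focus $\nu$. It is
describable, by (3) applied to the parts around $\nu$. Also
$C_\sigma\setminus F_\sigma=K_\sigma\setminus F_\sigma$. So
Lemma~\ref{lem:assemble} gives describable sets $R_\nu$ satisfying
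\eqref{eq:rec}.

(5) \emph{Destinations and parcels.} Let $U$ be a member with hub $h$. Walk from
its leaf towards the station of a witness. Cross an edge of $\cT_0$ as long as
its boundary contains $h$ and no witness is stationed in the part of $\cT$
behind it. The walk ends at the \emph{destination} of $U$, whose bag contains
$h$.

An edge has these two properties exactly when the walk crosses it. So the
members that leave $\sigma$ with hub $h\in S$ are the members of $\cG(\sigma,h)$
with hub $h$ that have no witness in $S$ stationed on that side. This family is
describable.

A \emph{parcel} is a couple $(p,U)$ with $p\in R(U)$. It travels from an origin
to the destination of $U$. We create three sorts of parcel.
\begin{itemize}
\item For each own pair $p$ of a member $U$, send $(p,U)$ from the leaf $U$.
\item For each hub, fix three members with this hub. For each hub pair $p$ of a
member $U$, send $(p,U')$ from the leaf $U$. Here $U'$ is the first of the three
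members that contains no end of $p$.
\item For each leftover pair $p$ with owner $U$, send $(p,U)$ from the focus of
$p$.
\end{itemize}

(6) \emph{The parcels crossing an edge in either direction are describable.} A
parcel for a hub pair crosses the edge only if the hub is in $S$. So these
parcels are determined by at most six members and a few bits.

A parcel for an own pair crosses exactly when its member does. Let $U$ leave
$\sigma$, with hub $h$. The landmarks outside $U$ stationed on that side reach
all of $U$ through $h$. So do the landmarks of the other members with hub $h$.
Hence a pair inside $U$ is separated by $W\setminus U$ exactly when it is
separated by $h$ or by an extreme of the landmarks stationed on the other side.
This describes the own pairs of all these members at once.

Consider next a leftover pair not contained in $U_0$. Its owner's hub, and all
landmarks of $U_0$ outside the owner, reach $y$ through $h_0$. So the anchor of
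the owner is dark for $(U_0,h_0)$. By Lemma~\ref{lem:units}(ii),(iii), there are
at most two such owners. These pairs have their focus at the top node, so their
parcels are describable by (4).

It remains to treat the leftover pairs $p=\{x,y\}\subseteq U_0$. Let $U$ be the
owner, with hub $h$, anchor $a$ and $y\in H(U)$. All landmarks outside $U$ lie in
$\Bis(p)$. Let $\sigma$ be the part containing $U$. The parcel crosses in two
situations.

\emph{The member leaves $\sigma$, and the focus is in $\sigma$.} The landmarks of
$A\setminus U$ reach $y$ through $h$. So a pair of $\cP$ inside $U_0$, with
$y\in H(U)$, $x\notin U$ and focus in $\sigma$, is leftover if and only if
\[
p\notin K_{\bar\sigma},\qquad \{h\}\cup(X_\sigma\cap S)\subseteq\Bis(p),
\qquad x\text{ is dark for }(A,h).
\]
For sufficiency, note that a hub outside $S$ of a member in $\sigma$ has a member
in $\sigma$ containing neither end. That hub therefore lies in $\Bis(p)$.

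The first condition is describable by (3). If $x\notin A$, the extremes of
$W\cap A$ decide the last condition. If $x\in A$, then by (4) we need only the
shadow outside the members of $\cG(\sigma,h)$, which is describable by (1).

\emph{The member stays in $\sigma$, and the focus is outside $\sigma$.} Then $x$
lies in the opposite side. Suppose that $p$ is not local. By
Lemma~\ref{lem:hang}, $y$ is a tip and $x$ is not, so $S$ leans to $y$. As
$h\in\Bis(p)$, the boundary has a vertex $s\in\Bis(p)$.

The hub $h$ and the landmarks of $A\setminus U$ reach $y$ through $s$. So $a$ is
dark for $(A,s)$. If $a=s$, then $x$ is a tip, by Lemma~\ref{lem:hang} and (D3).
Hence $a\ne s$, and Lemma~\ref{lem:units}(i) gives $s=h$. The other vertex of $S$
separates $p$, so it is not a landmark. Thus $U$ leaves $\sigma$, a
contradiction.

So $p$ is local, and its centre $a$ lies in $S$. By the last sentence of (3), the
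leftover local pairs with ends in opposite sides are describable. Their owners
are among the at most two members with anchor in $S$.

(7) \emph{The derivation.} Obtain $R^*_\nu$ from $R_\nu$ in two steps. First
remove the pairs of the parcels that leave the subtree at $\nu$. Then add the
pairs of the parcels that enter it. These sets are describable by (6), and the
set at the top node is still $\cP$.

Let $Q_\nu$ be the set of pairs of the parcels that end at $\nu$. We claim that
each $p\in R^*_\nu$ is separated by a landmark stationed at $\nu$ and lying in no
member, or belongs to
\[
Q_\nu\cup\bigcup_{\mu\text{ child of }\nu}R^*_\mu .
\]
If a parcel with pair $p$ enters the subtree at $\nu$, it ends at $\nu$ or enters
the subtree of a child. Otherwise $p\in R_\nu$, and no parcel with pair $p$
leaves the subtree. Now apply \eqref{eq:rec}.
\begin{itemize}
\item If $p\in C_\nu$, then either such a landmark separates $p$, or a parcel
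with pair $p$ starts at $\nu$. That parcel ends at $\nu$ or enters the subtree of
a child.
\item If $p\in R_\mu\setminus R^*_\mu$, then a parcel with pair $p$ leaves the
subtree at $\mu$. It ends at $\nu$ or enters the subtree of another child.
\end{itemize}
This proves the claim.

The members with destination $\nu$, and the parcels ending at $\nu$, are
describable by (4)--(6) applied to the edges at $\nu$. Order these members by
their anchors. The pairs of the parcels of any initial segment form a
describable set. So we can build $Q_\nu$ one member $U$ at a time, using the
derivation of $R(U)$ given by induction.

All other unions have boundedly many terms, so they can be made binary. Each
member is used once, and each landmark of $U_0$ outside the members is used
once. The cost is therefore at most $c(W\cap U_0)$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}[the polynomial cases]\label{thm:algo}
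For fixed $t$ and $\Delta$, \WMD{} is solvable in polynomial time on the
$L_t$-free graphs of treewidth at most two, and on the $L_t$-free graphs of
maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}
Let $W$ be a cheapest resolving set. By Lemma~\ref{lem:dp}, it suffices to show
that the set of essential pairs has a derivation of cost at most $c(W)$.

(1) For treewidth two this is Theorem~\ref{thm:deriv} with $U_0=V$.

(2) For bounded degree, let the focus of a pair be the station of one of its
ends, chosen by a fixed rule. Let $C_\nu$ be the set of essential pairs separated
by a landmark stationed at $\nu$. A pair with focus outside $\sigma$ has an end
outside the side of $\sigma$, so it is eligible. By
Corollary~\ref{cor:eligible}, $C_\sigma\setminus F_\sigma$ is describable; the
landmarks in the boundary are added to the advice. Each node stations boundedly
many landmarks. So \eqref{eq:rec} yields a derivation that uses each landmark
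once.
\end{proof}

Let $\mathcal C$ be as in Theorem~\ref{thm:main}. If it omits some $L_t$, then all
its graphs are $L_t$-free, and Theorem~\ref{thm:algo} applies. Otherwise it
contains all the instances of Theorem~\ref{thm:hard}. This completes the proof of
the main theorem.

\end{document}
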